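\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{Exact Relations between Short-Range Order and Pair Distances in
Disordered FCC Alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of disordered CuAu have shown that nearest-neighbor distances
depend on the surrounding atoms, and that short-range order makes Cu-Au the
shortest pair. Here these observations are extended to exact results. Two of
them hold in every FCC alloy, for any interactions, concentration and
temperature. First, the longitudinal strain of a bond is correlated exactly as
strongly with a common neighbor of its two atoms as with one of the atoms
themselves. Second, atomic radii can explain at most a fraction
$(1+3\alpha)/[3(1+\alpha)]$ of the variance of this strain, where $\alpha$ is
the first-shell order parameter. This bound is optimal for every $\alpha$. For
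the harmonic alloy we determine the full range of the difference between the
two like-pair distances at given $\alpha$. For mechanically stable
nearest-neighbor effective medium potentials we prove a criterion for the
unlike pair to be the shortest. If the ordered $L1_0$ phase tends to $c/a<1$,
the criterion is met by cubic states with only short-range order, whatever the
size mismatch.
\end{abstract}

\maketitle

\section*{1. Introduction}

Pair distances in a solid solution of large (A) and small (B) atoms often fail
to follow the sequence suggested by atomic radii (Jiang, Ice, Sparks, Robertson
and Zschack 1996). Malis, Ludwig, Olmsted and Chakraborty (1998) examined this
problem in CuAu with Monte Carlo simulations based on effective medium theory
(EMT) (Jacobsen, Norskov and Puska 1987). They found that each type of pair
distance varies strongly with the local composition. They also found that
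short-range order brings the Cu-Cu and Au-Au distances together and leaves the
Cu-Au distance below both. Their explanation was qualitative, and they expected
similar correlations in other alloys.

Other studies have also treated particular alloys or particular energy models.
Species-resolved distances in Cu-Au have been calculated from first principles
(Ozolins, Wolverton and Zunger 1998, Morris, Johnson and Singh 2022) and
measured by x-ray absorption (Frenkel et al.\ 2000). In FeCoNiCrMn the mean
distortions of the elements are much smaller than their fluctuations (Oh et
al.\ 2016). Analytical work rests mainly on harmonic lattice statics (Kanzaki
1957). It includes the solution of the random alloy with equal force constants
(Froyen and Herring 1981, Mousseau and Thorpe 1992) and a compressible Ising
model that links displacements to chemical correlations (Chakraborty 1995).
Relaxation energies have been approximated with nearest-neighbor tetrahedra
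(Ruban, Simak, Shallcross and Skriver 2003). We know of no earlier bound that
connects pair distances to short-range order without a model for the energy.

We show here that both the influence of the environment and the convergence of
the like-pair distances are imposed by FCC geometry. The main results are the
sum rule (\ref{sumrule}) and the optimal inequality (\ref{main}). They
constrain first-principles calculations and experiments as well as EMT. From
them we obtain the exact range (\ref{range}) of the size effect in the harmonic
alloy, and the crossover criterion (\ref{cross}) for anharmonic many-body
potentials. All simulation data quoted below are those of Malis et al.

\section*{2. Pair Distances on the Displaced FCC Lattice}

\subsection*{2.1. Lattice Details}

The sites of the average lattice are $(a/2){\bf n}$, where ${\bf n}$ is a
triple of integers with even sum. A periodic cubic box contains $N$ sites and
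$6N$ nearest-neighbor bonds of length $d_0$. Atom $i$ is displaced by
$d_0{\bf u}_i$. If $\hat{\bf e}_{ij}$ is the unit vector from site $i$ to site
$j$, the longitudinal strain of the bond $b=(ij)$ is
\begin{equation}
e_b=\hat{\bf e}_{ij}\cdot({\bf u}_j-{\bf u}_i).
\end{equation}
Angular brackets denote an average over the box and over any ensemble of
arrangements and displacements at fixed concentration. Equilibrium is not
assumed. Periodicity gives $\langle e\rangle=0$, and we write
$\Delta^2=\langle e^2\rangle$.

Give each species a radius, and let $\sigma_i$ be the radius at site $i$,
shifted and scaled to zero mean and unit variance. Let $\alpha_{lmn}$ be the
average of $\sigma_i\sigma_j$ over the shell $lmn$, and put
$\alpha=\alpha_{110}$. In a binary alloy these are the Warren-Cowley
parameters. For each bond we define
\begin{equation}
\xi_b=\sigma_i+\sigma_j,\qquad \tau_b=\sigma_i\sigma_j,\qquad
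h_b=\sum_k\sigma_k ,
\end{equation}
where $k$ runs over the four common neighbors of $i$ and $j$. Note that
$\langle\xi^2\rangle=2(1+\alpha)$.

In an equiatomic binary alloy $\sigma=+1$ for A and $-1$ for B. Let $r_{AA}$,
$r_{AB}$ and $r_{BB}$ be the mean strains of the three kinds of pair. For this
concentration we define the size splitting $S$ and the nonadditivity $D$ by
\begin{equation}
S=r_{AA}-r_{BB},\qquad D=r_{AA}+r_{BB}-2r_{AB}.
\end{equation}
The intuitive sequence $r_{AA}>r_{AB}>r_{BB}$ means $S>|D|$. The unlike pair is
the shortest when $D>|S|$. Each kind of like pair has frequency $(1+\alpha)/4$,
which together with $\langle e\rangle=0$ gives
\begin{equation}
\langle\xi e\rangle=\tfrac12(1+\alpha)S,\qquad
\langle\tau e\rangle=\tfrac14(1-\alpha^2)D.
\label{SD}
\end{equation}

We use the transform
$\sigma_i=N^{-1/2}\sum_{\bm\theta}\sigma(\bm\theta)
e^{i\bm\theta\cdot{\bf n}_i}$, and likewise for ${\bf u}_i$. With
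$c_a=\cos\theta_a$ and $s_a=\sin\theta_a$, summation over the twelve neighbors
gives
\begin{equation}
\sum_b e_b^2=2\sum_{\bm\theta}{\bf u}^\dagger M{\bf u},\qquad
\sum_b\xi_be_b=2\sqrt2\,i\sum_{\bm\theta}\sigma^*\,{\bf g}\cdot{\bf u},
\label{fourier}
\end{equation}
where
\begin{equation}
M_{11}=2-c_1(c_2+c_3),\qquad M_{12}=s_1s_2,\qquad g_1=s_1(c_2+c_3).
\end{equation}
Here and below the other components follow by permutation of the indices. $M$
is the usual nearest-neighbor dynamical matrix, positive definite except at the
zone center. We denote an average weighted by the short-range order intensity,
including the ensemble average, by
$\overline{F}=N^{-1}\sum_{\bm\theta}F|\sigma(\bm\theta)|^2$. In particular,
\begin{equation}
q=1+c_1c_2+c_2c_3+c_3c_1\quad\text{has}\quad\overline{q}=1+3\alpha .
\end{equation}
Finally, $P$ is the orthogonal projection of a function of the bonds onto the
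strain patterns that displacements can produce.

\subsection*{2.2. Accuracy of the Description}

The longitudinal strain is the quantity obtained from the size-effect term in
diffuse scattering, and our results are exact for it. The true relative change
of length is $e_b+\nu_b$, where $\nu_b$ is of second order in the transverse
displacement. The resulting correction to the main inequality is bounded in
Section 3.2.

Malis et al.\ report
$(r_{AuAu},r_{CuAu},r_{CuCu})=(0.0223,-0.0051,-0.0092)$ for random CuAu, and
$(0.0171,-0.0016,0.0015)$ at a temperature 2.7\% above the transition. The
weighted means of these values are 0.0007 and 0.0029 rather than zero. In
numerical comparisons we treat this offset as independent of species, so that
it cancels from $S$ and $D$. The first two rows of Table \ref{tab} then show how
the crossover occurs. Ordering hardly changes $D$, but it reduces $S$ by half.
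The decrease of $S$ is therefore the effect that needs explaining.

\begin{table}[h]
\caption{Comparison with the CuAu simulations of Malis et al.\ (1998). Their
short-range ordered state has $\alpha=-0.1825$, $\alpha_{200}=0.2069$,
$\alpha_{211}=0.0226$ and $\alpha_{220}=0.0484$. The last row uses the 12\%
size mismatch and no fitted parameter.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
&random&short-range order\\
\hline
$S$, simulation&0.0315&0.0156\\
$D$, simulation&0.0233&0.0218\\
strain per common Au neighbor, Eq.\ (\ref{slope})&0.016&0.013\\
upper limit of $R^2$, Eq.\ (\ref{main})&0.333&0.185\\
$S$, harmonic alloy, Section 3.3&0.029&0.0099 to 0.0209\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section*{3. Exact correlations between chemical order and displacements}

\subsection*{3.1. Influence of the Common Neighbors}

In a close-packed plane the six neighbors of a site $k$ lie along unit vectors
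$\hat{\bf e}_m$, $m=1,\dots,6$, with
$\hat{\bf e}_{m+1}+\hat{\bf e}_{m-1}=\hat{\bf e}_m$. The total strain of the six
bonds on the rim of this hexagon is
\begin{equation}
\sum_m(\hat{\bf e}_{m+1}-\hat{\bf e}_m)\cdot({\bf u}_{m+1}-{\bf u}_m)
=\sum_m\hat{\bf e}_m\cdot{\bf u}_m
=\sum_m\hat{\bf e}_m\cdot({\bf u}_m-{\bf u}_k),
\end{equation}
which is the total strain of the six spokes. This is the known compatibility
condition of a triangular lattice (Cherkaev, Kouznetsov and Panchenko 2008).

Four such planes pass through $k$. Each of the 12 bonds ending at $k$ is a spoke
in two of them. Each of the 24 bonds having $k$ as a common neighbor lies on
exactly one rim. Adding the four conditions, multiplying by $\sigma_k$ and
summing over $k$, we obtain
\begin{equation}
\langle he\rangle=2\langle\xi e\rangle .
\label{sumrule}
\end{equation}
Since $h$ contains four sites and $\xi$ two, the strain has the same mean
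covariance with a common neighbor as with an end atom. In a random alloy the six
occupations are independent. The common neighbors then explain, in a linear fit,
exactly twice as much variance as the two bonded atoms. A size effect thus
cannot occur without a dependence on the environment.

For an alloy with short-range order, consider the least-squares fit
$e\approx\beta_\xi\xi+\beta_hh$. The common neighbors form a rectangle with
sides 110 and 200 and diagonals 211. Hence
\begin{equation}
\langle\xi h\rangle=8\alpha,\qquad
\langle h^2\rangle=4(1+\alpha+\alpha_{200}+\alpha_{211}).
\label{moments}
\end{equation}
We solve the two normal equations using (\ref{SD}) and (\ref{sumrule}). In the
equiatomic alloy, replacing one common neighbor B by A changes the fitted strain
by
\begin{equation}
2\beta_h=\frac{S}{2}\,
\frac{1-\alpha^2}{(1+\alpha)(1+\alpha+\alpha_{200}+\alpha_{211})-8\alpha^2}.
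\label{slope}
\end{equation}
The right side contains only pair averages, so this environmental effect can be
determined by scattering. For CuAu it falls by only a fifth while $S$ falls by
half (Table \ref{tab}). This is consistent with the similar environmental trends
that Malis et al.\ found in the two states, although they counted all neighbors
of one end atom.

\subsection*{3.2. Suppression of the Size Effect by Short-Range Order}

Let $R$ be the correlation coefficient between the strain of a bond and the sum
of its two radii, so that $R^2$ is the fraction of the variance explained by the
radii. For every arrangement of atoms and every displacement field,
\begin{equation}
\langle\xi e\rangle^2\le\tfrac23(1+3\alpha)\Delta^2,
\qquad\text{that is,}\qquad
R^2\le\frac{1+3\alpha}{3(1+\alpha)} .
\label{main}
\end{equation}

To prove this, put $\tilde c_a=\cos(\theta_a/2)$ and
$\tilde s_a=\sin(\theta_a/2)$, and define two vectors and two scalars by
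\begin{equation}
p_1=2\tilde s_1\tilde c_2\tilde c_3,\quad
p'_1=2\tilde c_1\tilde s_2\tilde s_3,\quad
\gamma=2\tilde c_1\tilde c_2\tilde c_3,\quad
\gamma'=2\tilde s_1\tilde s_2\tilde s_3 .
\end{equation}
The half-angle formulas give $p_1^2+p_1'^2=1+c_2c_3-c_1(c_2+c_3)$ and
$p_1p_2+p'_1p'_2=s_1s_2$. It follows that
\begin{equation}
M={\bf p}{\bf p}^T+{\bf p}'{\bf p}'^T
+{\rm diag}(1-c_2c_3,\,1-c_3c_1,\,1-c_1c_2),
\end{equation}
where the diagonal matrix is nonnegative. They also give
${\bf g}=\gamma{\bf p}-\gamma'{\bf p}'$ and $q=\gamma^2+\gamma'^2$. By the
Cauchy-Schwarz inequality,
\begin{equation}
|{\bf g}\cdot{\bf u}|^2\le
q\left(|{\bf p}\cdot{\bf u}|^2+|{\bf p}'\cdot{\bf u}|^2\right)
\le q\,{\bf u}^\dagger M{\bf u}.
\label{mode}
\end{equation}
We insert this in (\ref{fourier}) and apply the same inequality to the sum over
wavevectors and the ensemble. The result is
\begin{equation}
\bigl(6N\langle\xi e\rangle\bigr)^2\le
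8\cdot N(1+3\alpha)\cdot3N\Delta^2 ,
\end{equation}
which is (\ref{main}).

The bound cannot be improved at any $\alpha$. Take a stack of pure (001) planes
with occupations $\sigma_n$ and correlation $\mu$ between successive planes.
Then $\alpha=(1+2\mu)/3$, which covers the whole allowed interval from $-1/3$ to
1 in large boxes. Shift the planes along [001] so that the strain of the bonds
between planes $n$ and $n+1$ is $t(\sigma_n+\sigma_{n+1})$. These displacements
are periodic because $\sigma$ has zero mean. Two thirds of the bonds join
different planes, so $\langle\xi e\rangle=\frac43t(1+\mu)$ and
$\Delta^2=\frac43t^2(1+\mu)$. This gives equality in (\ref{main}).

Choosing $e=P\xi$ in (\ref{main}) shows that
$\langle(P\xi)^2\rangle\le\frac23(1+3\alpha)$. For true lengths we have
\begin{equation}
\langle\xi(e+\nu)\rangle=\langle(P\xi)(e+\nu)\rangle
+\langle(\xi-P\xi)\nu\rangle .
\end{equation}
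The limit on $|R|$ therefore rises by at most the ratio of the standard
deviations of $\nu$ and $e+\nu$. This ratio is of first order in the
displacements.

In a random FCC alloy with any number of components, no choice of radii can thus
explain more than a third of the strain variance. This agrees in trend with the
findings of Oh et al.\ (2016). Ordering lowers the limit to zero. For the
equiatomic alloy, (\ref{SD}) and (\ref{main}) give
\begin{equation}
|r_{AA}-r_{BB}|\le\frac{2\Delta}{1+\alpha}\sqrt{\tfrac23(1+3\alpha)} .
\label{converge}
\end{equation}
As long as the strains stay bounded, the like-pair distances must merge as
$\alpha\to-1/3$. Neither long-range order nor a difference in compressibility is
needed.

\subsection*{3.3. Range of the Size Splitting in the Harmonic Alloy}

To relate $S$ to the size mismatch itself, we consider the equiatomic alloy with
elastic energy
\begin{equation}
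E=\frac K2\sum_b\left(e_b-\frac\delta4\,\xi_b-\frac\lambda4\,\tau_b\right)^2 .
\label{spring}
\end{equation}
Here $\delta>0$ is the relative difference between the natural AA and BB
lengths. The term in $\lambda$ is a chemical contraction of the AB bond, of the
kind considered by Chakraborty (1995). For a given arrangement, the mean strain
is $P(\delta\xi+\lambda\tau)/4$ at any temperature. We assume that $\lambda=0$,
or that the ensemble is unchanged when A and B are interchanged. In the second
case $\langle\xi P\tau\rangle=0$, so in both cases (\ref{SD}) and
(\ref{fourier}) give
\begin{equation}
\frac S\delta=\frac{\langle(P\xi)^2\rangle}{\langle\xi^2\rangle}
=\frac{\overline{W}}{3(1+\alpha)},\qquad W={\bf g}\cdot M^{-1}{\bf g}.
\label{harm}
\end{equation}
For the random alloy this ratio is the known lattice constant of the
central-force model, approximately 0.24 (Mousseau and Thorpe 1992). We use that
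number only in Table \ref{tab}. For arbitrary order we find
\begin{equation}
\frac{\max(\alpha,0)}{1+\alpha}\le\frac S\delta\le
\frac{\alpha+\frac13}{1+\alpha},
\label{range}
\end{equation}
and both limits are optimal for every $\alpha$.

The upper limit follows from (\ref{mode}), which states that $W\le q$. For the
lower limit put $J=q-1$, so that $\overline J=3\alpha$. Since $W\ge0$, it is
enough to show that $W\ge J$ wherever $J>0$. With ${\bf s}=(s_1,s_2,s_3)$ we have
$W\ge({\bf g}\cdot{\bf s})^2/({\bf s}\cdot M{\bf s})$. In terms of
$I=c_1+c_2+c_3$ and $H=c_1c_2c_3$,
\begin{equation}
{\bf g}\cdot{\bf s}=2I-IJ+3H,\qquad
{\bf s}\cdot M{\bf s}=12-6I^2+10J+I^2J-5IH .
\end{equation}
Therefore
\begin{align}
({\bf g}\cdot{\bf s})^2-J\,{\bf s}\cdot M{\bf s}
&=2(2+J)(I^2-3J)-4(J^2-3IH)-H(IJ-9H)\nonumber\\
&=\sum_{\rm cyclic}(c_1-c_2)^2\left(2s_3^2+J-c_1c_2c_3^2\right).
\end{align}
The last factor is positive if $c_1c_2\le0$. Otherwise we may take $c_1,c_2>0$,
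because it is unchanged when all three cosines change sign. If $c_3\ge0$, then
$J\ge c_1c_2\ge c_1c_2c_3^2$. If $c_3<0$, then $J>0$ requires
$|c_3|<c_1c_2/(c_1+c_2)\le\frac12$, so that $2s_3^2>c_3^2$. Every term of the
sum is thus nonnegative, which proves (\ref{range}).

For $\bm\theta=(0,0,\theta)$ one finds $W=2(1+\cos\theta)=q$, so (001) stackings
attain the upper limit. For $\bm\theta=(\theta,\theta,\theta)$ one finds
$W=3\cos^2\theta=J$, so (111) stackings attain the lower limit for $\alpha\ge0$.
For $\alpha<0$ take alternating thick slabs of $L1_0$, which has $\alpha=-1/3$,
and $L1_1$, which has $\alpha=0$. As the slabs thicken, their intensity
concentrates at the points $(100)$ and $(\frac12\frac12\frac12)$, where
${\bf g}=0$. Since $W$ is bounded, and continuous at these points, $S\to0$.

More distant shells narrow the range. The inequality
$e_b^2\le2(\hat{\bf e}_{ij}\cdot{\bf u}_i)^2
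+2(\hat{\bf e}_{ij}\cdot{\bf u}_j)^2$ gives $\sum e_b^2\le8\sum|{\bf u}_i|^2$.
Thus $M\le4$ and $W\ge|{\bf g}|^2/4$, and expansion in cosines gives
$\overline{|{\bf g}|^2}=\frac32(1+2\alpha-2\alpha_{211}-\alpha_{220})$. In the
other direction, the sum rule says that $y=h-2\xi$ is orthogonal to every strain
pattern. Hence
$\langle(P\xi)^2\rangle\le\langle\xi^2\rangle
-\langle\xi y\rangle^2/\langle y^2\rangle$. Using (\ref{moments}), we obtain
\begin{equation}
\frac{1+2\alpha-2\alpha_{211}-\alpha_{220}}{8(1+\alpha)}\le\frac S\delta\le
1-\frac{2(1-\alpha)^2}{(1+\alpha)(3-5\alpha+\alpha_{200}+\alpha_{211})}.
\label{shells}
\end{equation}

With $\delta=0.12$ and the simulated order parameters of CuAu, this gives
$0.0099\le S\le0.0209$. The simulated value is 0.0156. The whole interval lies
below both simulated values of $D$, while the random-alloy result 0.029 lies
above both. Given the observed $D$, pair correlations and equal force constants
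are thus enough to account for the crossover.

\subsection*{3.4. Crossover of the Pair Distances}

We now give up harmonicity and equal force constants. The equiatomic alloy is
described by the nearest-neighbor form of the EMT and embedded atom energies
(Jacobsen et al.\ 1987, Johnson 1989),
\begin{equation}
E=\sum_iF_i\Bigl(\sum_j\rho_{ij}(d_{ij})\Bigr)+\sum_{(ij)}\phi_{ij}(d_{ij}).
\label{emt}
\end{equation}
The $d_{ij}$ are true distances. The functions $F$, $\rho$ and $\phi$ are smooth
and may depend on the species in any way.

The first-order change of $E$ about the ideal lattice is $-\sum f_be_b$. The
bond force $f_b$ depends only on the species of the two end atoms and on their
numbers $z_i$, $z_j$ of like neighbors. Let $f_{AA}$, $f_{AB}$ and $f_{BB}$ be
its values for $z_i=z_j=4$, as in undistorted $L1_0$, and put
\begin{equation}
\zeta=\tfrac14(f_{AA}-f_{BB}),\qquad
\eta=\tfrac14(f_{AA}+f_{BB}-2f_{AB}).
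\end{equation}
To first order, a strain $t\,{\rm diag}(1,1,-2)$ changes the energy of $L1_0$ by
$-\frac23\eta t$ per bond. We assume $\eta>0$, which means that the ordered
phase is driven toward $c/a<1$, the distortion found in CuAuI. Let $\kappa$ be
the largest change of $f_b$ when $z_i$ or $z_j$ changes by one.

We also assume mechanical stability, in the sense that for some $K>0$ the actual
displacements satisfy
\begin{equation}
E({\bf u})-E(0)\ge-\sum_bf_be_b+\frac K2\sum_be_b^2 .
\label{stable}
\end{equation}
This holds if the curvature of $E$ along the straight path from $0$ to ${\bf u}$
is at least $K\sum e_b^2$. Let $\epsilon$ be the mean of $[E(0)-E({\bf u})]/6N$,
the relaxation energy per bond. Then every such state obeys
\begin{equation}
\min(r_{AA},r_{BB})-r_{AB}\ge\frac{2}{\eta(1-\alpha^2)}
\left[\epsilon-\frac{\Lambda^2}{2K}(1+3\alpha)\right],
\label{cross}
\end{equation}
where $\Lambda=8\kappa+\sqrt{2/3}\,(|\zeta|+\frac23\eta)$. The unlike pair is the
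shortest whenever the bracket is positive.

To derive (\ref{cross}), write $f_b=f_0+\zeta\xi_b+\eta\tau_b+f'_b$, where $f_0$
is a constant and $|f'_b|\le\kappa(|z_i-4|+|z_j-4|)$. The quantity
$2(z_i-4)\sigma_i=4\sigma_i+\sum_j\sigma_j$ has the transform
$4q\,\sigma(\bm\theta)$. Since $0\le q\le4$,
\begin{equation}
\langle(z-4)^2\rangle=4\,\overline{q^2}\le16(1+3\alpha).
\end{equation}
Hence $\langle f'^2\rangle\le64\kappa^2(1+3\alpha)$. Together with (\ref{main}),
this gives for every displacement field
\begin{equation}
|\langle fe\rangle-\eta\langle\tau e\rangle|\le
\left(8\kappa+\sqrt{2/3}\,|\zeta|\right)\Delta\sqrt{1+3\alpha}.
\label{force}
\end{equation}
Equation (\ref{SD}) gives
$\frac14(1-\alpha^2)(D-|S|)=\langle\tau e\rangle
-\frac12(1-\alpha)|\langle\xi e\rangle|$, and $\frac12(1-\alpha)\le\frac23$.
Stability gives $\langle fe\rangle\ge\epsilon+K\Delta^2/2$. Combining these
relations with (\ref{main}) and (\ref{force}), we find
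\begin{equation}
\frac\eta4(1-\alpha^2)(D-|S|)\ge
\epsilon+\frac K2\Delta^2-\Lambda\Delta\sqrt{1+3\alpha}.
\end{equation}
The left side of (\ref{cross}) equals $(D-|S|)/2$, so minimizing over $\Delta$
completes the derivation.

It remains to show that the criterion can be met in a disordered cubic alloy. We
use a simple version of the microdomain picture of short-range order (Hashimoto
1974). Divide the lattice into cubes of edge $La$, with a randomly placed origin.
Fill each cube independently with one of the six patterns
$\sigma=\pm(-1)^{n_a}$, chosen with equal probability. This ensemble has the full
FCC symmetry, and its chemical correlations vanish beyond one cube. A bond lies
inside a cube with probability $\omega=[1-1/(2L)]^2$. Hence $\alpha=-\omega/3$
and $1+3\alpha\le1/L$.

Let each arrangement relax at fixed $d_0$. By this we mean that its energy is no
higher than that of any field with all $|{\bf u}_j-{\bf u}_i|$ below some fixed
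small value. We suppose that (\ref{stable}) holds with $K$ independent of $L$.

A trial field gives a lower bound on $\epsilon$. For a cube $C$ ordered along
the third axis put ${\bf v}_C=\chi_C({\bf x})\,(x_1,x_2,-2x_3)$, and similarly
for the other axes. Here ${\bf x}$ is measured from the center of the cube in
units of $d_0$. The cutoff $\chi_C$ equals 1 on $C$ and falls linearly to zero on
the concentric cube of twice the edge. The gradient of ${\bf v}_C$ is bounded
independently of $L$, and at most 27 of these fields reach any bond. The
differences of ${\bf v}=\sum_C{\bf v}_C$ across bonds are therefore bounded
independently of $L$.

There are three cases for the contribution of ${\bf v}_C$ to the mean of
$\tau_be_b$. If both ends of $b$ lie outside $C$, it vanishes, because
${\bf v}_C$ is independent of $\tau_b$ and averages to zero over the three axes.
If exactly one end lies in $C$, it also vanishes, because interchanging A and B
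in $C$ reverses $\tau_b$ and leaves ${\bf v}_C$ unchanged. If both ends lie in
$C$, then $\tau_be_b$ equals 1 with probability $1/3$ and $1/2$ with probability
$2/3$. Thus $\langle\tau e\rangle=2\omega/3$ for the field ${\bf v}$.

Applying Taylor's theorem and (\ref{force}) to $t{\bf v}$, we obtain for small
$t>0$
\begin{equation}
\epsilon\ge t\left(\tfrac23\eta\omega-C_1L^{-1/2}\right)-C_2t^2 ,
\end{equation}
where $C_1$ and $C_2$ do not depend on $L$ or $N$. For a fixed, sufficiently
small $t$, the right side tends to a positive constant as $L$ grows. The
subtracted term in (\ref{cross}) tends to zero. Beyond a finite domain size the
AB distance is therefore below both like-pair distances, by a margin that stays
bounded away from zero. This holds for any size mismatch compatible with
stability. Moreover, $\epsilon\ge0$ and (\ref{stable}) imply
$\Delta\le2\max|f_b|/K$, so (\ref{converge}) gives $r_{AA}-r_{BB}=O(L^{-1/2})$.

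The same argument applies to the energy (\ref{spring}), for which
$\eta=K\lambda/4$, $\kappa=0$, and (\ref{stable}) is an identity. In the random
alloy the $\tau_b$ are uncorrelated, and $P$ has rank $3N-3$ on $6N$ bonds. For
large $N$ this gives $D=\lambda/2$, while (\ref{shells}) gives $S\ge\delta/8$.
For every $0<\lambda<\delta/4$ the random alloy thus follows the intuitive
sequence, and short-range order alone produces the crossover.

\section*{4. Conclusions}

The dependence of pair distances on the local environment, and the convergence
of like-pair distances with ordering, are general properties of FCC alloys. The
first is expressed by an exact sum rule. The second is governed by an optimal
inequality that needs only the first Warren-Cowley parameter. Short-range order
suppresses the size splitting, while the chemical contraction responsible for
the tetragonality of $L1_0$ can survive in the cubic phase and make the unlike
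pair the shortest. The harmonic bounds enclose the simulated splitting of CuAu
without fitted parameters.

The crossover criterion is less general than these geometrical results. It is a
sufficient condition, restricted to nearest-neighbor potentials, and we have not
verified (\ref{stable}) for the EMT parameters of CuAu. The microdomain states
that satisfy it are not claimed to be equilibrium states. In the numerical
comparison $D$ was taken from the simulation. Calculating $D$ for the
equilibrium alloy requires four-site correlations, and remains open.

\section*{References}

\noindent Chakraborty, B., 1995, Europhys. Lett., {\bf 30}, 531.

\noindent Cherkaev, A., Kouznetsov, A., and Panchenko, A., 2008,
arXiv:0809.3846.

\noindent Frenkel, A. I., Machavariani, V. Sh., Rubshtein, A., Rosenberg, Yu.,
Voronel, A., and Stern, E. A., 2000, Phys. Rev. B, {\bf 62}, 9364.

\noindent Froyen, S., and Herring, C., 1981, J. Appl. Phys., {\bf 52}, 7165.

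\noindent Hashimoto, S., 1974, Acta Crystallogr., {\bf A30}, 792.

\noindent Jacobsen, K. W., Norskov, J. K., and Puska, M. J., 1987,
Phys. Rev. B, {\bf 35}, 7423.

\noindent Jiang, X., Ice, G. E., Sparks, C. J., Robertson, L., and Zschack, P.,
1996, Phys. Rev. B, {\bf 54}, 3211.

\noindent Johnson, R. A., 1989, Phys. Rev. B, {\bf 39}, 12554.

\noindent Kanzaki, H., 1957, J. Phys. Chem. Solids, {\bf 2}, 24.

\noindent Malis, O., Ludwig, K. F., Olmsted, D. L., and Chakraborty, B., 1998,
arXiv:cond-mat/9808101.

\noindent Morris, W., Johnson, D. D., and Singh, P., 2022, arXiv:2211.02985.

\noindent Mousseau, N., and Thorpe, M. F., 1992, Phys. Rev. B, {\bf 45}, 2015.

\noindent Oh, H. S., Ma, D., Leyson, G. P., Grabowski, B., Park, E. S.,
K\"ormann, F., and Raabe, D., 2016, Entropy, {\bf 18}, 321.

\noindent Ozolins, V., Wolverton, C., and Zunger, A., 1998, Phys. Rev. B,
{\bf 57}, 6427.

\noindent Ruban, A. V., Simak, S. I., Shallcross, S., and Skriver, H. L., 2003,
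Phys. Rev. B, {\bf 67}, 214302.

\end{document}
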